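\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bD}{\bar\Delta}

\begin{document}

\title{Ferromagnetic transition in finite-range spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
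We consider the Edwards--Anderson spin glass on $\Z^d$, $d\ge2$, with Gaussian couplings of range $L$ and a ferromagnetic bias $J$. Its mean-field version is ferromagnetic at temperature $T$ when $J>\max\{1,T\}$. We prove that at every such point, zero temperature included, the lattice model has ferromagnetic long-range order once $L$ is large but finite. As a consequence, the boundary of the ferromagnetic phase converges to the vertical line $J=1$, uniformly in $T\in[0,1]$. We also show that the magnetization converges to its mean-field value at every positive temperature. The proof is a Peierls argument which needs no information on the structure of the spin glass states.
\end{abstract}

\section{Introduction}

We study a spin system on the lattice $\Z^d$ whose couplings are random and have a small positive mean. The random part frustrates the system, while the mean favors aligned spins. The question is for which temperatures $T$ and biases $J$ the alignment wins at arbitrarily large distances.

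In mean field the answer is known. For spherical spins, the sum of a Sherrington--Kirkpatrick (SK) Hamiltonian and a Curie--Weiss Hamiltonian has a spin glass, a paramagnetic and a ferromagnetic regime, according to whether $1$, $T$ or $J$ is the largest \cite{KTJ}; see Figure~\ref{fig}. Random matrix theory describes this model in great detail, including the two boundaries of the ferromagnetic regime \cite{BL,BLW}. For Ising spins, Toulouse \cite{Tou} predicted the same ferromagnetic regime $J>\max\{1,T\}$, and this was proved recently \cite{DK,Lop,Pei}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[gray!20] (1,0)--(1,1)--(1.9,1.9)--(2.5,1.9)--(2.5,0)--cycle;
\draw[->] (0,0)--(2.7,0) node[right]{$J$};
\draw[->] (0,0)--(0,2.05) node[left]{$T$};
\draw[thick] (1,0) node[below]{$1$}--(1,1)--(1.9,1.9);
\draw (0,1) node[left]{$1$}--(1,1);
\node at (0.5,0.5){\small spin glass};
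\node at (0.68,1.5){\small paramagnetic};
\node at (1.78,0.6){\small ferromagnetic};
\end{tikzpicture}
\caption{The mean-field phase diagram. We prove lattice long-range order in the shaded region.}
\label{fig}
\end{figure}

These models are meant to approximate the Edwards--Anderson model \cite{EA}, in which the interaction has finite range. Much less is known there. Nishimori \cite{N86} argued that the low-temperature boundary of the ferromagnetic phase is vertical on lattices as well, while simulations of the planar nearest-neighbor model indicate that it bends slightly; see the discussion in \cite{Pei}. The goal of this paper is to locate this boundary when the range is large, and to show that the mean-field ferromagnetic regime survives in every dimension $d\ge2$.

\subsection{Model}

\begin{definition}[Assumptions on the interaction]
Let $w:\R^d\to[0,\infty)$ be an even, Lipschitz, positive definite function which vanishes outside $[-1,1]^d$ and has $w(0)>0$. For $L\ge1$ and $x,y\in\Z^d$, set
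\[
\Delta_{xy}=\frac{w((x-y)/L)}{\sum_{z\in\Z^d}w(z/L)} .
\]
\end{definition}

An example is $w(u)=\prod_i(1-|u_i|)_+$. The matrix $\Delta$ is positive semidefinite and its rows sum to $1$. Distances are measured in the supremum norm.

Let $\Lambda=\Lambda_N=\{1,\dots,N\}^d$ and $J\ge0$. The Hamiltonian is
\begin{equation}\label{eq:H}
H(\sigma)=\sum_{\{x,y\}\subset\Lambda}\Big(\sqrt{\Delta_{xy}}\,g_{xy}+J\Delta_{xy}\Big)\sigma_x\sigma_y,
\qquad \sigma\in\{-1,1\}^\Lambda,
\end{equation}
where the sum is over pairs of distinct sites and the $g_{xy}$ are independent standard Gaussians. We call the two sums in \eqref{eq:H} the random part and the ferromagnetic part. A typical coupling has mean of order $L^{-d}$ and standard deviation of order $L^{-d/2}$, so for large $L$ almost half of the couplings are negative.

For a nonempty set $S$ of configurations, define the restricted free energy
\[
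f(S)=T\log\sum_{\sigma\in S}e^{H(\sigma)/T}\quad(T>0),\qquad f(S)=\max_{\sigma\in S}H(\sigma)\quad(T=0).
\]
We write $f$ when there is no restriction. The Gibbs measure $G$ is proportional to $e^{H/T}$, and it is uniform on the maximizers of $H$ if $T=0$. Its average is $\langle\cdot\rangle$, and $\bP(S)=\E G(S)$.

For a set of sites $X$, let $m_X=|X|^{-1}\sum_{x\in X}\sigma_x$. The order parameter is
\begin{equation}
M_L(T,J)=\limsup_{N\to\infty}\big(\E\langle m_{\Lambda_N}^2\rangle\big)^{1/2}.
\end{equation}
The model has \emph{ferromagnetic long-range order} if $M_L>0$. Note that the volume tends to infinity with $L$ fixed.

\subsection{Previous results in each regime}

We begin with the mean-field model. Let $\phi(T,h)$ be the limiting free energy per spin, normalized as above, of the SK Hamiltonian $n^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i$. With a Curie--Weiss interaction of strength $J$, the limiting free energy at zero field is \cite{Chen}
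\begin{equation}\label{eq:F}
F(T,J)=\max_{|m|\le1}\Big\{\phi(T,Jm)-\frac{Jm^2}2\Big\}.
\end{equation}
Building on Dey and Kang \cite{DK} and Lopatto \cite{Lop}, Pei \cite{Pei} determined where the model is magnetized. In terms of $F$, the result is that for $T>0$,
\begin{equation}\label{eq:pei}
F(T,J)>F(T,0)\quad\text{if and only if}\quad J>\max\{1,T\}.
\end{equation}

For lattice models, the following is known.
\begin{enumerate}
\item[(i)] (No disorder) The magnetization of a ferromagnet of range $L$ converges to its Curie--Weiss value, and there is long-range order for large finite $L$ at every temperature below the mean-field critical one. This was proved by Cassandro and Presutti \cite{CP} and by Bovier and Zahradn\'ik \cite{BZ}, going beyond the free energy limit of Lebowitz and Penrose \cite{LP}.
\item[(ii)] (No bias) For $J=0$, the free energy converges to that of the SK model as $L\to\infty$, by Guerra and Toninelli \cite{GT} and Franz and Toninelli \cite{FT}. A limit of this kind does not decide long-range order, since it holds also for $d=1$.
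\item[(iii)] (Disorder and bias) Long-range order is known when frustration is rare \cite{ARS,HM}, and at small noise on the Nishimori line $T=1/J$ \cite{AMMSS}. The gauge symmetry \cite{N81} shows that order at any temperature forces order on the Nishimori line at the same $J$.
\end{enumerate}
We are not aware of a proof of long-range order close to the mean-field boundary, or in the part of the ferromagnetic regime where the mean-field model breaks replica symmetry.

\subsection{Results}

The first main result gives long-range order throughout the shaded region of Figure~\ref{fig}.

\begin{theorem}\label{thm:order}
Let $d\ge2$ and let $\cK$ be a compact subset of $\{(T,J):T\ge0,\ J>\max\{1,T\}\}$. There are $L_0$ and $m_0>0$ such that
\[
M_L(T,J)\ge m_0\qquad\text{for all }L\ge L_0\text{ and }(T,J)\in\cK .
\]
\end{theorem}

For $T,J>0$ the maximizer in \eqref{eq:F} is unique up to sign (Proposition~\ref{prop:mf}). We denote it by $\pm m_*(T,J)$, with $m_*\ge0$. By \eqref{eq:pei}, $m_*>0$ exactly when $J>\max\{1,T\}$. The second main result identifies the magnetization in all three regimes.

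\begin{theorem}\label{thm:mag}
Let $d\ge2$, $T>0$ and $J>0$. Then $\lim_{L\to\infty}M_L(T,J)=m_*(T,J)$.
\end{theorem}

The next statement is essentially known. It follows from the gauge symmetry \cite{N81} and information percolation bounds \cite{AB,PW}. We give a short direct proof.

\begin{proposition}\label{prop:no}
Let $J\le1$. For all $L\ge1$, $T\ge0$ and distinct $x,y\in\Lambda$,
\[
|\E\langle\sigma_x\sigma_y\rangle|\le\big(J^2(1-\Delta_{00})\big)^{|x-y|/(2L)} .
\]
In particular $M_L(T,J)=0$.
\end{proposition}

Applying Theorem~\ref{thm:order} to $\cK=[0,1]\times\{J\}$, we find that the boundary is asymptotically vertical.

\begin{corollary}
Let $d\ge2$ and $J_c(T,L)=\inf\{J:M_L(T,J)>0\}$. Then $J_c(T,L)\ge1$, and
\[
\lim_{L\to\infty}\ \sup_{0\le T\le1}J_c(T,L)=1 .
\]
\end{corollary}

In the region $1<J\le T$ we prove only that $M_L\to0$. We expect that $M_L=0$ for large $L$ when $J<T$, but we do not prove it.

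\medskip

Let us describe the difficulty. A Peierls argument must show that an interface between positive and negative magnetization has a cost proportional to its area. The spin glass outside the interface changes the free energy by an amount of the same order, and it may have long-range correlations that we cannot control. Moreover, for $J$ close to $1$ the interface is wide, and the magnetization is small inside it. We use three estimates, each of which holds whatever the surrounding medium is.
\begin{enumerate}
\item A large block cannot have small magnetization everywhere. This follows from the interpolations of \cite{GT,FT}.
\item A small cell must respond to the ferromagnetic field of its neighbors. We obtain a lower bound on the response from Gaussian isoperimetry, uniformly down to $T=0$.
\item Neighboring regions cannot carry substantial magnetizations of opposite signs. Here we flip the spins together with the disorder. This idea comes from the Peierls argument of Ding and Zhuang \cite{DZ} for the random field Ising model.
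\end{enumerate}
A deterministic argument, similar to a strong maximum principle, then shows that every interface violates one of the three estimates along a fixed fraction of its area.

The recent works \cite{DK,Lop,Pei,OAI} enter only through the mean-field inequality $F(T,J)>F(T,0)$.

\subsection{Organization}

In Section~\ref{sec:coarse} we state a proposition on the mean-field model and two theorems on the coarse-grained magnetization, and we derive Theorems~\ref{thm:order} and~\ref{thm:mag} from them. The two theorems are proved in Sections~\ref{sec:block} and~\ref{sec:peierls}, and the proposition in Section~\ref{sec:mf}. In Section~\ref{sec:no} we prove Proposition~\ref{prop:no}. In Section~\ref{sec:match} we compare the results with known cases.

\section{Results on the coarse-grained magnetization}\label{sec:coarse}

\subsection{Mean-field free energy}

Let $T>0$. For a probability measure $\mu$ on $[0,1]$, set $\gamma(s)=\mu([0,s])/T$, and let $\Psi$ solve
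\begin{equation}\label{eq:pde}
\partial_s\Psi+\tfrac12\big(\Psi''+\gamma(s)(\Psi')^2\big)=0,\qquad \Psi(1,x)=T\log\big(2\cosh(x/T)\big),
\end{equation}
where primes denote derivatives in $x$. The Parisi formula \cite{Gue,Tal} states that
\[
\phi(T,h)=\min_\mu\phi_\mu(h),\qquad \phi_\mu(h)=\Psi(0,h)-\frac12\int_0^1s\gamma(s)\dd s .
\]
The minimizer is called the Parisi measure. The function $\phi_\mu(h)$ is continuous and convex in $\mu$ \cite{Gue,AC15}. For $|m|\le1$, define
\begin{equation}\label{eq:V}
V_\mu(m)=\inf_{h\in\R}\{\phi_\mu(h)-hm\}+\frac{Jm^2}{2}.
\end{equation}

\begin{proposition}\label{prop:mf}
\begin{enumerate}
\item[(i)] Let $T,J>0$. The maximizer in \eqref{eq:F} is unique up to sign. There is a measure $\mu_*$ such that
\[
W(m):=F(T,J)-\phi_{\mu_*}(Jm)+\frac{Jm^2}2
\]
is nonnegative on $[-1,1]$ and vanishes only at $\pm m_*$.
\item[(ii)] If $J>1$, then $F(0,J)>F(0,0)$.
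\end{enumerate}
\end{proposition}

\subsection{Cells and blocks}

Fix $r\in(0,1]$ such that $1/r$ is an integer and $w\ge w(0)/2$ on $[-3r,3r]^d$. Let $\ell\ge2$ be an integer, and let $\epsilon>0$ be such that $r/\epsilon$ is an integer. We partition $\Z^d$ into \emph{blocks}, which are cubes of side $\ell L$, and each block into \emph{cells}, which are cubes of side $\epsilon L$. A cell has $n=(\epsilon L)^d$ sites. The letters $b$ and $c$ denote blocks and cells.

To lighten the notation we assume that $\epsilon L$ is an integer. In general one uses $\epsilon^{-1}\lfloor\epsilon L\rfloor$ in place of $L$ as the unit of length, which changes only constants.

We say that a statement holds \emph{for suitable scales} if it holds for all large $\ell$, all $\epsilon\le\epsilon_0(\ell)$ and all $L\ge L_0(\ell,\epsilon)$, with some $\kappa=\kappa(\ell,\epsilon)>0$. These thresholds and $\kappa$ never depend on $N$ or on the number $k$ of blocks or cells involved.

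\begin{theorem}\label{thm:block}
Fix $T_0>0$, $J_0\ge0$, a measure $\mu$ and $\eta>0$, and define $V_\mu$ with the parameters $(T_0,J_0)$. Call a block $b$ \emph{deficient} if
\[
\avg_{c\subset b}V_\mu(m_c)\le F(T_0,J_0)-\eta .
\]
For suitable scales, whenever $|T-T_0|+|J-J_0|\le\eta/8$, any $k$ distinct blocks in $\Lambda$ satisfy
\[
\bP(\text{all $k$ blocks are deficient})\le e^{-\kappa kL^d}.
\]
\end{theorem}

The next theorem is the main technical part of the paper.

\begin{theorem}\label{thm:peierls}
Let $d$ and $\cK$ be as in Theorem~\ref{thm:order}. There is $\omega>0$ such that the following holds for suitable scales. Let $(T,J)\in\cK$, let $N\ge2\ell L$ be a multiple of $\ell L$, and let $b,b'$ be any two blocks of $\Lambda_N$. With $\bP$-probability at least $1-e^{-\kappa L^d}$, all cells of $b\cup b'$ have nonzero magnetizations of the same sign, and $|m_b|,|m_{b'}|\ge\omega$.
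\end{theorem}

\subsection{Proof of Theorems \ref{thm:order} and \ref{thm:mag}}

If $N$ is a multiple of $\ell L$, then $m_\Lambda^2$ is the average of $m_bm_{b'}$ over all pairs of blocks. Theorem~\ref{thm:peierls} gives $M_L^2\ge\omega^2-2e^{-\kappa L^d}$, which proves Theorem~\ref{thm:order}.

For Theorem~\ref{thm:mag}, fix $\eta'>0$. By Proposition~\ref{prop:mf}(i) and continuity, $\big||m|-m_*\big|\le\eta'/2+C_{\eta'}W(m)$ on $[-1,1]$. Taking $h=Jm$ in \eqref{eq:V} gives $V_{\mu_*}\le F(T,J)-W$. We apply Theorem~\ref{thm:block} with $k=1$, $\mu=\mu_*$ and $\eta=\eta'/(2C_{\eta'})$. For each block $b$,
\begin{equation}\label{eq:near}
\avg_{c\subset b}\big||m_c|-m_*\big|\le\eta'
\end{equation}
with $\bP$-probability at least $1-e^{-\kappa L^d}$. In that case $|m_b|\le m_*+\eta'$. As $N\to\infty$ the blocks cover all but a vanishing fraction of $\Lambda$, so $\limsup_LM_L\le m_*+\eta'$.

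Suppose that $m_*>\eta'$. Then $J>\max\{1,T\}$. By Theorem~\ref{thm:peierls} and \eqref{eq:near}, $m_bm_{b'}\ge(m_*-\eta')^2$ with probability tending to $1$ as $L\to\infty$, uniformly in $b$, $b'$ and $N$. Hence $\liminf_LM_L\ge m_*-\eta'$. We conclude by letting $\eta'\to0$. \qed

\section{Proof of Theorem \ref{thm:block}}\label{sec:block}

Constants $C$ may depend on $d$, $w$ and the fixed parameters, but not on $\ell,\epsilon,L,N,k$.

\subsection{Preliminaries}

For two cells, let $|c-c'|$ be the distance between their centers divided by $L$, and set
\[
\bD_{cc'}=\frac1n\sum_{x\in c,\,y\in c'}\Delta_{xy}.
\]
This matrix is symmetric and its rows sum to $1$. We say that $c$ and $c'$ \emph{interact} if $\bD_{cc'}>0$. Each cell interacts with at most $C\epsilon^{-d}$ cells. Since $w$ is Lipschitz, for $x\in c$ and numbers $a_y\in[-1,1]$,
\begin{equation}\label{eq:disc}
\Big|\sum_{y\in c'}\Delta_{xy}a_y-\bD_{cc'}\avg_{y\in c'}a_y\Big|\le C\epsilon^{d+1}.
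\end{equation}
Thus, replacing the ferromagnetic interaction of a set of sites by its cell average costs at most $C\epsilon$ per site. There are also constants $C_1\ge1$ and $a_1\in(0,1]$ such that
\begin{equation}\label{eq:ker}
\sum_{c''}|\bD_{cc''}-\bD_{c'c''}|\le C_1|c-c'|,\qquad\quad \bD_{cc'}\ge a_1\epsilon^d\ \text{ if }|c-c'|\le2r .
\end{equation}

All our probability bounds come from the following lemma. For a set $\cE$ of pairs of sites, $\E_\cE$ integrates the variables $g_{xy}$ with $\{x,y\}\in\cE$ and leaves the others fixed.

\begin{lemma}\label{lem:conc}
Suppose that $\sum_{\{x,y\}\in\cE}\Delta_{xy}\le v$, that $0\le T\le T^*$, and that $\E_\cE[f(S)-f]\le-av$ for some $a>0$ and all values of the remaining disorder. Then
\[
\bP(S)\le e^{-a^2v/32}+e^{-av/(2T^*)} .
\]
\end{lemma}

\begin{proof}
The difference $f(S)-f$ is a $2\sqrt v$-Lipschitz function of the integrated variables. By Gaussian concentration, it exceeds $-av/2$ with probability at most $e^{-a^2v/32}$. Otherwise $G(S)\le e^{-av/(2T^*)}$; for $T=0$ we even have $G(S)=0$.
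\end{proof}

A \emph{profile} on a family of cells is a choice $\bm$ of their magnetizations. We write $S(\bm)$ for the set of configurations with this profile. A family of $j$ cells has at most $(n+1)^j$ profiles. We will always have $j\le C(\ell/\epsilon)^dk$ and a bound $e^{-\kappa kL^d}$ for each profile. For large $L$, the union bound over profiles therefore only changes $\kappa$.

\subsection{Free energy of a block}

Let $f_b$ be the free energy of the model \eqref{eq:H} with $\Lambda$ replaced by a block $b$.

\begin{lemma}\label{lem:block}
Fix $T>0$, $J\ge0$ and $\mu$. For every profile $\bm$ on $b$,
\begin{align}
|b|^{-1}\E f_b(S(\bm))&\le\avg_{c\subset b}V_\mu(m_c)+C(\ell^{-1}+\epsilon),\label{eq:up}\\
|b|^{-1}\E f_b&\ge F(T,J)-C(\ell^{-1}+\epsilon)-o(1),\label{eq:low}
\end{align}
where $o(1)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We follow \cite{GT,FT}. Put $\rho_x=\sum_{y\in b}\Delta_{xy}$, which equals $1$ except on a fraction $C/\ell$ of the block. For two configurations, let $q_x=\sigma_x\sigma'_x$. Adding a centered Gaussian which does not depend on $\sigma$, we may assume that the random part has covariance
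\[
K_1(\sigma,\sigma')=\frac12\sum_{x,y\in b}\Delta_{xy}q_xq_y .
\]

\emph{Upper bound.} Consider the random part together with arbitrary fields $\sum_xh_x\sigma_x$. Apply Guerra's interpolation (\cite{Gue}; see also \cite[Section 3.4]{Pan}) with a discrete measure $\mu$, multiplying the cavity field at $x$ by $\sqrt{\rho_x}$. If $q$ is the overlap in the cascade, the remainder is a Gibbs average of
\[
K_1-q\sum_x\rho_xq_x+\frac{q^2}2\sum_x\rho_x=\frac12\sum_{x,y\in b}\Delta_{xy}(q_x-q)(q_y-q)\ \ge0,
\]
and this expression vanishes on the diagonal. So the expected free energy is at most $\sum_x\phi_\mu^{\rho_x}(h_x)$, where $\phi^\rho_\mu$ is the Parisi functional for the covariance $\rho s^2/2$. The bound extends to all $\mu$ by continuity. Since $|\phi^\rho_\mu(h)-T\log(2\cosh(h/T))|\le1/(2T)$ for $\rho\le1$, the bound is at most $\sum_x\phi_\mu(h_x)+C|b|/\ell$.

Now take a constant field $\lambda_c$ on each cell. On $S(\bm)$ the field term equals $n\sum_c\lambda_cm_c$. By \eqref{eq:disc}, the ferromagnetic part is at most $\frac{Jn}2\sum_cm_c^2+C\epsilon|b|$ on $S(\bm)$. Optimizing over the $\lambda_c$ gives \eqref{eq:up}.

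\emph{Lower bound.} Let $m$ be a maximizer in \eqref{eq:F}. From $\sum_{x,y\in b}\Delta_{xy}(\sigma_x-m)(\sigma_y-m)\ge0$, the ferromagnetic part is at least
\[
Jm\sum_{x\in b}\sigma_x-\frac{Jm^2}2|b|-C(\ell^{-1}+\epsilon)|b| .
\]
Independent SK models on the cells have covariance $K_2=\frac n2\sum_c(\avg_{x\in c}q_x)^2$. By \eqref{eq:disc}, $K_1\le K_2+C\epsilon|b|$ everywhere, and $K_1\ge K_2-C|b|/\ell$ on the diagonal. Gaussian interpolation shows that the expected free energy with covariance $K_1$ is at least that with $K_2$, up to $C(\ell^{-1}+\epsilon)|b|$. With the field $Jm$, the latter is $|b|(\phi(T,Jm)-o(1))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}

Fix a profile $\bm$ on the $k$ blocks which makes all of them deficient. Let $\cE$ be the set of pairs with a site in one of these blocks.

Delete all couplings which join one of the $k$ blocks to its complement. They involve at most $Ck|b|/\ell$ spins, and the sum of their $\Delta_{xy}$ obeys the same bound. By the Gaussian maximal inequality, the deletion changes $\E_\cE f$ and $\E_\cE f(S(\bm))$ by at most $Ck|b|/\ell$.

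After the deletion both free energies are sums over the blocks and the exterior, and the exterior terms cancel in the difference. Passing from $(T,J)$ to $(T_0,J_0)$ changes a restricted free energy of a block by at most $\eta|b|/8$. Lemma~\ref{lem:block} therefore gives
\[
\E_\cE[f(S(\bm))-f]\le k|b|\Big(-\eta+\frac\eta4+C(\ell^{-1}+\epsilon)+o(1)\Big)\le-\frac\eta2k|b|
\]
for suitable scales. We apply Lemma~\ref{lem:conc} with $v=k|b|$ and sum over profiles. \qed

\section{Proof of Theorem \ref{thm:peierls}}\label{sec:peierls}

Fix $\cK$, and let $J^*$ be the largest value of $J$ on $\cK$. Then $0\le T\le J^*$ and $1\le J\le J^*$ on $\cK$. In this section $\Lambda$ is a union of blocks, with at least two on each side.

\subsection{Shallow blocks}

The function $F$ is continuous, and it is nondecreasing in $T$ with slope at most $\log 2$. By \eqref{eq:pei} and Proposition~\ref{prop:mf}(ii),
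\[
g_*:=\min_{\cK}\,[F(T,J)-F(T,0)]>0 .
\]
Set $\omega=g_*/(2J^*)$, and call a block \emph{shallow} if $\avg_{c\subset b}m_c^2\le\omega$.

\begin{lemma}\label{lem:shallow}
For suitable scales and uniformly on $\cK$, any $k$ given blocks are all shallow with $\bP$-probability at most $e^{-\kappa kL^d}$.
\end{lemma}

\begin{proof}
Let $\eta=g_*/4$ and $(T_1,J_0)\in\cK$. Put $T_0=T_1+\eta/16$, and let $\mu$ be the Parisi measure at temperature $T_0$ and zero field. Taking $h=0$ in \eqref{eq:V}, a shallow block satisfies
\[
\avg_{c\subset b}V_\mu(m_c)\le F(T_0,0)+g_*/4\le F(T_0,J_0)-\eta .
\]
So Theorem~\ref{thm:block} gives the claim in a neighborhood of $(T_1,J_0)$. Finitely many such neighborhoods cover $\cK$.
\end{proof}

\subsection{Response to the local field}

Let $\xi$ be a standard Gaussian, and choose $\kappa_0\in(0,1]$ such that
\[
\E\tanh\big((h+\xi)/J^*\big)\ge4\kappa_0h\qquad\text{for }0\le h\le J^* .
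\]
For a set of sites $X$, let $\cE(X)$ be the set of pairs with a site in $X$.

\begin{lemma}\label{lem:resp}
Let $X\subset\Lambda$, and let $S'$ be a nonempty set of configurations defined by conditions on the spins outside $X$. Let $H^0$ be obtained from $H$ by deleting the terms $J\Delta_{xy}\sigma_x\sigma_y$ with $\{x,y\}\in\cE(X)$. Let $f^0(\bh)$ be the free energy of $H^0+\sum_{x\in X}h_x\sigma_x$ restricted to $S'$. If $0\le T\le J^*$ and all $|h_x|\le J^*$, then
\[
\E_{\cE(X)}\big[f^0(\bh)-f^0(0)\big]\ge2\kappa_0\sum_{x\in X}h_x^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may take $T>0$. Fix $x\in X$, the fields at the other sites, and all disorder except the vector $(g_{xy})_y$. Let $f_\pm$ be the free energies with $h_x=0$ and the further restriction $\sigma_x=\pm1$, and put $u=(f_+-f_-)/2$. Then
\[
\frac{\partial f^0}{\partial h_x}=\tanh\frac{h_x+u}{T}.
\]
The map $(g_{xy})_y\mapsto u$ is odd, because changing the sign of this vector exchanges $f_+$ and $f_-$. It is $1$-Lipschitz, because $\sum_y\Delta_{xy}\le1$. So $u$ is symmetric, and by the Gaussian isoperimetric inequality $|u|$ is stochastically dominated by $|\xi|$. For $h\ge0$, the function
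\[
\frac12\Big(\tanh\frac{h+u}T+\tanh\frac{h-u}T\Big)=\frac{\sinh(2h/T)}{\cosh(2h/T)+\cosh(2u/T)}
\]
is nonincreasing in $|u|$. It follows that
\[
\E\tanh\frac{h+u}{T}\ge\E\tanh\frac{h+\xi}{T}\ge4\kappa_0h\qquad(0\le h\le J^*),
\]
since the middle term decreases with $T$. The left side is odd in $h$. We switch on the fields one at a time and integrate.
\end{proof}

Let $m_c^\pm=\max\{\pm m_c,0\}$, and define the local fields
\[
h_c^\pm=\sum_{c'\subset\Lambda}\bD_{cc'}m_{c'}^\pm,\qquad h_c=h_c^+-h_c^- .
\]
By \eqref{eq:ker}, these three functions of $c$ are $C_1$-Lipschitz. Let $\delta_*>0$ be a number which depends on $\ell$ but not on $\epsilon$ or $L$; it is chosen in the next subsection. Call a cell a \emph{defect} if
\[
|h_c|\ge\delta_*\quad\text{and}\quad m_c\sgn(h_c)<\kappa_0|h_c| .
\]

\begin{lemma}\label{lem:defect}
For suitable scales and uniformly on $\cK$, any $k$ given cells, no two of which interact, are all defects with $\bP$-probability at most $e^{-\kappa kL^d}$.
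\end{lemma}

\begin{proof}
Let $X$ be the union of the $k$ cells. Fix a profile $\bm$ on these cells and on all cells which interact with them, such that the $k$ cells are defects. The profile determines the $k$ numbers $h_c$. Let $S'\supset S(\bm)$ be the set on which only the cells outside $X$ are constrained.

By \eqref{eq:disc} and $\bD_{cc}\le C\epsilon^d$, on $S'$ the ferromagnetic terms deleted in Lemma~\ref{lem:resp} add up to
\[
J\sum_{c\subset X}h_c\sum_{x\in c}\sigma_x+O(\epsilon kn).
\]
Let $\bh$ be equal to $Jh_c$ on the cell $c$. Then
\[
f(S(\bm))\le f^0(0)+Jn\sum_{c\subset X}h_cm_c+C\epsilon kn,\qquad f\ge f^0(\bh)-C\epsilon kn .
\]
Using Lemma~\ref{lem:resp}, the definition of a defect and $J\ge1$, we obtain
\[
\E_{\cE(X)}[f(S(\bm))-f]\le n\kappa_0(J-2J^2)\sum_{c\subset X}h_c^2+C\epsilon kn\le-\frac{\kappa_0\delta_*^2}2kn
\]
for small $\epsilon$. We apply Lemma~\ref{lem:conc} with $v=kn$ and sum over profiles.
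\end{proof}

\subsection{Propagation of the sign}

Two blocks are \emph{adjacent} if they share at least a corner. Let $\hat b$ be the union of $b$ and the blocks of $\Lambda$ adjacent to it. Interacting cells lie in equal or adjacent blocks.

We call $b$ a \emph{plus} block if $m_c>0$ for all $c\subset\hat b$, a \emph{minus} block if $m_c<0$ for all $c\subset\hat b$, and \emph{bad} otherwise. For a number $\theta>0$, we call $b$ \emph{charged} if
\begin{equation}\label{eq:charge}
\epsilon^d\sum_{c\subset\hat b}\big(m_c^+h_c^-+m_c^-h_c^+\big)>\theta .
\end{equation}

The next lemma is deterministic. It is essential that $\delta_*$ and $\theta$ do not depend on $\epsilon$.

\begin{lemma}\label{lem:prop}
For every $\ell$ there are $\delta_*,\theta>0$ such that the following holds for small $\epsilon$ and large $L$. Every bad block $b$ is shallow, or is charged, or has a defect in $\hat b$.
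\end{lemma}

\begin{proof}
Define a decreasing sequence by
\[
\delta_0=\min\Big\{r,\frac{a_1r^d\omega}4\Big\},\qquad \delta_{j+1}=\frac{a_1\kappa_0\delta_j}4\Big(\frac{\delta_j}{2C_1}\Big)^d ,
\]
and let $\bar\delta=\delta_{2\ell/r}$. Set $\delta_*=\bar\delta/4$, take $\epsilon\le\bar\delta/(2C_1)$, and choose $\theta>0$ such that
\[
\theta<\frac{r^d\omega\delta_0}2,\qquad \theta<\frac{\kappa_0\bar\delta^2}8\Big(\frac{\bar\delta}{4C_1}\Big)^d .
\]
Suppose that $b$ is neither shallow nor charged and that $\hat b$ contains no defect. We show that $b$ is not bad. All cells below belong to the rectangle $\hat b$. For $t\le1$, at least $(t/\epsilon)^d$ of them lie within distance $t$ of a given one.

\emph{A starting point.} Divide $b$ into cubes of side $rL$. Since $b$ is not shallow, the average of $|m_c|$ exceeds $\omega$ on one of these cubes, say $R$. By symmetry we may assume that $\epsilon^d\sum_{c\subset R}m_c^+\ge r^d\omega/2$. By \eqref{eq:ker}, $h^+\ge2\delta_0$ on $R$. Since $b$ is not charged, some $c\subset R$ has $h_c^-\le2\theta/(r^d\omega)<\delta_0$. This cell has $h_c\ge\delta_0$.

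\emph{One step.} Let $j<2\ell/r$ and $h_c\ge\delta_j$. We claim that $h\ge\delta_{j+1}$ on all cells within distance $r$ of $c$.

The cells within distance $\delta_j/(2C_1)\le r$ of $c$ have $h\ge\delta_j/2$. They are not defects, so they have $m\ge\kappa_0\delta_j/2$. By \eqref{eq:ker},
\[
h^+\ge2\delta_{j+1}\quad\text{on all cells within distance $r$ of $c$.}
\]
Suppose that the claim fails. Follow a path of neighboring cells from $c$, within distance $r$ of $c$, to the first cell $c'$ with $h_{c'}<\delta_{j+1}$. Then
\[
h_{c'}\ge\delta_{j+1}-C_1\epsilon\ge\delta_{j+1}/2,\qquad h_{c'}^-=h^+_{c'}-h_{c'}>\delta_{j+1}.
\]
The cells within distance $\delta_{j+1}/(4C_1)$ of $c'$ therefore have $h^-\ge\delta_{j+1}/2$ and $h\ge\delta_{j+1}/4\ge\delta_*$. As they are not defects, they also have $m\ge\kappa_0\delta_{j+1}/4$. Their contribution to \eqref{eq:charge} is at least
\[
\frac{\kappa_0\delta_{j+1}^2}8\Big(\frac{\delta_{j+1}}{4C_1}\Big)^d>\theta .
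\]
This contradicts the assumption that $b$ is not charged, and proves the claim.

After $2\ell/r$ steps we have $h\ge\bar\delta$ on all of $\hat b$. There are no defects, so $m_c>0$ for all $c\subset\hat b$.
\end{proof}

\subsection{Contours}

A \emph{contour} is a maximal connected set of bad blocks. We use the following fact \cite{Tim}, which holds because the cycles of the adjacency graph of a box are generated by triangles.
\begin{itemize}
\item[($*$)] If a set $A$ of blocks and its complement in $\Lambda$ are both connected, then the blocks of $A$ adjacent to the complement form a connected set.
\end{itemize}

\begin{lemma}\label{lem:contour}
For suitable scales and uniformly on $\cK$, every connected set $\Gamma$ of $k$ blocks satisfies $\bP(\Gamma\text{ is a contour})\le e^{-\kappa kL^d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prop}, one of three cases occurs.

\emph{At least $k/3$ blocks of $\Gamma$ are shallow.} There are at most $2^k$ choices for them, and Lemma~\ref{lem:shallow} applies.

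\emph{At least $k/3$ blocks $b$ of $\Gamma$ have a defect in $\hat b$.} Among them we can find at least $k/(3\cdot4^d)$ blocks whose mutual distances, counted in blocks, are at least $4$. The corresponding defects do not interact. There are at most $(2(3\ell/\epsilon)^d)^k$ choices for them, and Lemma~\ref{lem:defect} applies.

\emph{At least $k/3$ blocks of $\Gamma$ are charged.} Fix a configuration for which $\Gamma$ is such a contour, and let $\bm$ be its profile on $\hat\Gamma=\bigcup_{b\in\Gamma}\hat b$. If two interacting cells have magnetizations of opposite signs, then both of their blocks are bad. Hence the pairs of cells which contribute to \eqref{eq:charge} for $b\in\Gamma$ lie in $\Gamma$. Each pair is counted at most $2\cdot3^d$ times, so
\begin{equation}\label{eq:Q}
Q:=\epsilon^d\sum_{c,c'\subset\Gamma}\bD_{cc'}m_c^+m_{c'}^-\ge\frac{\theta k}{6\cdot3^d}.
\end{equation}

We define a sign $s_x$ for every site of $\Lambda$. On a cell $c\subset\Gamma$, it is the sign of $m_c$, with the value $+1$ if $m_c=0$. Let $A$ be a component of the complement of $\Gamma$. The complement of $A$ is connected. By ($*$), the blocks of $A$ adjacent to $\Gamma$ form a connected set. None of them is bad, so they are all plus or all minus. We give this common sign to all sites of $A$.

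The signs are determined by $\bm$, and they agree with the sign of every nonzero $m_c$ in $\hat\Gamma$. If $\Delta_{xy}>0$ and $s_x\ne s_y$, then one of $x,y$ lies in $\Gamma$ and both lie in $\hat\Gamma$.

Now set $\sigma'_x=s_x\sigma_x$ and $g'_{xy}=s_xs_yg_{xy}$. The random part of the Hamiltonian is unchanged. By \eqref{eq:disc}, for every $\sigma\in S(\bm)$ the ferromagnetic part increases by
\[
-2J\sum_{\{x,y\}:\,s_x\ne s_y}\Delta_{xy}\sigma_x\sigma_y\ \ge\ 2JL^dQ-C\epsilon k(\ell L)^d .
\]
By \eqref{eq:Q}, for small $\epsilon$ the right side is at least $ak(\ell L)^d$, where $a=a(\ell)>0$. Therefore, displaying the dependence on the disorder,
\[
f(S(\bm);g)\le f(g')-ak(\ell L)^d .
\]
The relevant entries of $g'$ differ from those of $g$ only by signs on $\cE(\Gamma)$. Hence $\E_{\cE(\Gamma)}f(g')=\E_{\cE(\Gamma)}f(g)$. We apply Lemma~\ref{lem:conc} with $v=k(\ell L)^d$ and sum over profiles.

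In all three cases, the combinatorial factors are absorbed by decreasing $\kappa$ and increasing $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:peierls}}

Suppose that $b$ and $b'$ are not both plus and not both minus. We claim that some contour, with $k$ blocks say, comes within distance $k$ of $b$ or $b'$, counted in blocks.

This is clear if $b$ or $b'$ is bad. Otherwise, let $A_0$ be the component of non-bad blocks containing $b$. Its blocks all have the same sign, so $b'\notin A_0$. Let $A$ be the component of the complement of $A_0$ containing $b'$. By ($*$), the blocks of $A$ adjacent to $A_0$ form a connected set. They are bad, and they separate $b$ from $b'$. The contour containing them lies in a cube of side $k$.

If $k$ is at least the side of $\Lambda$, the claim is trivial. If not, then the part of $\Lambda$ outside this cube is connected, because $d\ge2$. So the cube contains $b$ or $b'$, and the claim follows.

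There are at most $C^k$ connected sets of $k$ blocks within distance $k$ of $b$ or $b'$. By Lemma~\ref{lem:contour}, the probability that $b$ and $b'$ are not both plus and not both minus is at most $\sum_{k\ge1}C^ke^{-\kappa kL^d}$. By Lemma~\ref{lem:shallow}, the probability that one of them is shallow is at most $2e^{-\kappa L^d}$. A plus or minus block which is not shallow has
\[
|m_b|=\avg_{c\subset b}|m_c|\ge\avg_{c\subset b}m_c^2>\omega .
\]
This proves the theorem, after decreasing $\kappa$. \qed

\section{Proof of Proposition \ref{prop:mf}}\label{sec:mf}

\subsection{Positive temperature}

The following property is an analogue of the GHS inequality, and may be known.

\begin{lemma}\label{lem:ghs}
For $T>0$ and every $\mu$, the function $y\mapsto\phi_\mu(\sqrt y)$ is strictly concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
The spatial derivatives of $\Psi$ are bounded and continuous, and It\^o's formula applies to them \cite{JT}. By \eqref{eq:pde}, the third derivative $v=\Psi'''$ satisfies
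\[
\partial_sv+\tfrac12v''+\gamma\Psi'v'+3\gamma\Psi''v=0 .
\]
Since $\Psi$ is even, $v(s,0)=0$. Also $v(1,x)<0$ for $x>0$. Let $B$ be a Brownian motion, and let $\mathrm dX_s=\gamma\Psi'(s,X_s)\dd s+\mathrm dB_s$ with $X_0=x>0$. The Feynman--Kac formula gives
\[
v(0,x)=\E\Big[v(1,X_1)\,e^{3\int_0^1\gamma\Psi''(s,X_s)\dd s}\,;\ X_s>0\text{ for all }s\le1\Big]<0 .
\]
So $\phi_\mu'$ is strictly concave on $[0,\infty)$ and vanishes at $0$. Hence $\phi_\mu'(x)/x$ is strictly decreasing.
\end{proof}

\begin{proof}[Proof of (i)]
The function $\phi_\mu(J\sqrt y)-Jy/2$ is continuous, convex in $\mu$, and strictly concave in $y\in[0,1]$. Both variables range over compact convex sets. By Sion's minimax theorem, there is $\mu_*$ for which the maximum over $y$ equals $F(T,J)$. Thus $W\ge0$, and by strict concavity $W$ vanishes for exactly one value of $m^2$. Since $\phi(T,\cdot)\le\phi_{\mu_*}$, every maximizer in \eqref{eq:F} is a zero of $W$.
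\end{proof}

\subsection{Zero temperature}

Let $\mathcal U$ be the set of nonnegative, nondecreasing, right-continuous, integrable functions on $[0,1)$. For $\gamma\in\mathcal U$, define
\begin{equation}\label{eq:control}
\phi^0_\gamma(h)=\sup_u\E\Big[\Big|h+\int_0^1\gamma u\dd s+B_1\Big|-\frac12\int_0^1\gamma\,(u^2+s)\dd s\Big],
\end{equation}
where $u$ ranges over progressively measurable processes with $|u|\le1$. We use four known results.
\begin{enumerate}
\item[(a)] We have $\phi(0,h)=\min_{\gamma\in\mathcal U}\phi^0_\gamma(h)$. Moreover $\phi^0_\gamma(h)=\Psi(0,h)-\frac12\int s\gamma\dd s$, where $\Psi$ solves \eqref{eq:pde} with terminal value $|x|$ \cite{AC17,CHL}.
\item[(b)] For $T>0$, $\phi_\mu$ is given by \eqref{eq:control} with $\gamma=\mu([0,\cdot\,])/T$ and with $|x|$ replaced by $T\log(2\cosh(x/T))$ \cite{AC15}. In particular $\phi_\mu\ge\phi^0_\gamma$. For the Parisi measure, $\int s\gamma\dd s$ is the limiting mean energy per spin of the random part \cite{Pan08}, so it is at most $1$.
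\item[(c)] Let $\gamma$ minimize $\phi^0_\gamma(0)$, and let $X$ be the diffusion above, started from $0$. The spatial derivatives of $\Psi$ are bounded and continuous on $[0,\frac12]\times\R$. For every $s$ in the support of $\mathrm d\gamma$ \cite{CHL},
\[
s=\E\Psi'(s,X_s)^2=\int_0^s\E\Psi''(t,X_t)^2\dd t .
\]
\item[(d)] For such a minimizer, the support of $\mathrm d\gamma$ is all of $[0,1)$ \cite{OAI}.
\end{enumerate}
By (c) and (d), every zero-field minimizer has
\begin{equation}\label{eq:marg}
|\Psi''(0,0)|=1 .
\end{equation}

\begin{proof}[Proof of (ii)]
Suppose that $J>1$ and $F(0,J)=F(0,0)$. Then $\phi(0,h)\le\phi(0,0)+h^2/(2J)$ for $|h|\le J$. Let $h_j=1/j$ and $T_j=j^{-3}$. Let $\mu_j$ be the Parisi measure at $(T_j,h_j)$, and $\gamma_j=\mu_j([0,\cdot\,])/T_j$. We have
\[
\phi_{\mu_j}(0)\ge\phi(0,0),\qquad \phi_{\mu_j}(h_j)\le\phi(0,0)+\frac{h_j^2}{2J}+T_j\log2 .
\]
By Lemma~\ref{lem:ghs} and (b), for every $x>0$,
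\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\phi^0_{\gamma_j}(x)\le\limsup_{j\to\infty}\phi_{\mu_j}(x)\le\phi(0,0)+\frac{x^2}{2J}.
\end{equation}
As $\gamma_j$ is nondecreasing, (b) also gives $\int\gamma_j\dd s\le2$. Along a subsequence, $\gamma_j$ converges almost everywhere to some $\gamma\in\mathcal U$, and boundedly on each $[0,t]$ with $t<1$.

Fix a control $u$ and $t<1$, and put $Y_j=x+\int_0^t\gamma_ju\dd s+B_t$. In \eqref{eq:control} for $\gamma_j$, use $u$ until time $t$ and the constant $\sgn(Y_j)$ afterwards. After time $t$ the expected gain is at least $\int_t^1\gamma_j\dd s$, and the cost is at most this amount. Hence
\[
\phi^0_{\gamma_j}(x)\ge\E\Big[|Y_j|-\frac12\int_0^t\gamma_j(u^2+s)\dd s\Big].
\]
Let $j\to\infty$, then $t\to1$, and take the supremum over $u$. With \eqref{eq:limsup}, this gives
\[
\phi^0_\gamma(x)\le\phi(0,0)+\frac{x^2}{2J}\qquad\text{for all }x>0 .
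\]
Letting $x\to0$ shows that $\gamma$ is a zero-field minimizer. Since $\phi^0_\gamma$ is even and convex, it follows that $0\le\Psi''(0,0)\le1/J<1$. This contradicts \eqref{eq:marg}.
\end{proof}

\section{Proof of Proposition \ref{prop:no}}\label{sec:no}

Let $Y_{xy}=g_{xy}+J\sqrt{\Delta_{xy}}$, so that $H(\sigma)=\sum\sqrt{\Delta_{xy}}\,Y_{xy}\sigma_x\sigma_y$. Let $\E_0$ be the expectation under which the $Y_{xy}$ are independent standard Gaussians. The true law of $Y$ has a density proportional to $e^{JH(1,\dots,1)}$ with respect to this one. Define
\[
Z=\sum_\sigma e^{JH(\sigma)},\qquad Z_{xy}=\sum_\sigma\sigma_x\sigma_ye^{JH(\sigma)},\qquad D(x,y)=\frac{\E_0[Z_{xy}^2/Z]}{\E_0Z}\le1 .
\]
Following \cite{N81}, we average over the transformations $Y_{xy}\mapsto s_xs_yY_{xy}$, which preserve $\E_0$. With the Cauchy--Schwarz inequality, this gives
\[
|\E\langle\sigma_x\sigma_y\rangle|=\frac{|\E_0[\langle\sigma_x\sigma_y\rangle Z_{xy}]|}{\E_0Z}\le D(x,y)^{1/2}.
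\]

Let $x\ne y$, and fix all variables except the vector $(Y_{xz})_z$. As functions of this vector, $Z_{xy}$ is odd, while $Z$ is even and log-convex. Consider the Gaussian measure reweighted by $1/Z$. Under it $Z_{xy}$ has mean zero, and by the Brascamp--Lieb inequality \cite{BrL} its Poincar\'e constant is at most $1$. Since $\partial Z_{xy}/\partial Y_{xz}=J\sqrt{\Delta_{xz}}\,Z_{zy}$, we obtain
\[
D(x,y)\le J^2\sum_{z\in\Lambda\setminus\{x\}}\Delta_{xz}D(z,y).
\]
This can be iterated at least $|x-y|/L$ times, and each step gives a factor at most $J^2(1-\Delta_{00})$. \qed

\begin{remark}
For $J=0$, the same argument with the weight $(\sum_\sigma e^{H(\sigma)/T})^{-2}$ gives
\[
\E\langle\sigma_x\sigma_y\rangle^2\le T^{-2}\sum_{z\in\Lambda\setminus\{x\}}\Delta_{xz}\E\langle\sigma_z\sigma_y\rangle^2\qquad(x\ne y).
\]
So on the axis $J=0$ there is no spin glass order for $T\ge1$, for any $L$.
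\end{remark}

\section{Matching}\label{sec:match}

We compare the results with three known cases.

\emph{Mean field.} In the notation of \cite{BLW}, where $T=1/(2\beta)$, the region in Theorem~\ref{thm:order} is the ferromagnetic regime of the spherical model. Theorem~\ref{thm:mag} says that, for the magnetization, taking $N\to\infty$ before $L\to\infty$ gives the same answer as the Ising mean-field model. The assumption $d\ge2$ cannot be dropped, since a finite-range chain has no long-range order at positive temperature.

\emph{Weak disorder.} If $J\to\infty$ with $T/J$ fixed, then after division by $J$ the random part disappears from \eqref{eq:F}. We are left with the Curie--Weiss variational problem, whose critical temperature is $T=J$. This agrees with the results of \cite{CP,BZ} for ferromagnets.

\emph{The Nishimori line.} The line $T=1/J$ enters the ferromagnetic regime at $J=1$. On it, Theorem~\ref{thm:order} shows that the information percolation bound \cite{AB,PW} is sharp as $L\to\infty$. The gauge symmetry shows that no temperature orders at a smaller bias than this line does. Theorem~\ref{thm:order} gives an asymptotic converse: for $J>1$ and large $L$, the order persists from the Nishimori line down to zero temperature.

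\end{document}
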